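# Massive gauge field and confinement at critical coupling: Straight string and static potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** A static monopole–antimonopole pair is studied in the Ginzburg–Landau completion of the massive Abelian Lagrangian, with equal gauge and scalar masses $m$. We use no cutoff and assume no symmetry. For large separation $r$, we prove that the ground state is unique and that its string is the straight segment between the charges. We also determine the leading correction to the linear potential. It is proportional to $e^{-\omega mr}$, where $\omega\simeq0.88$ is the frequency of the shape mode of the string. Its coefficient does not vanish, so it dominates the Yukawa term.

## 1 Introduction

In the dual superconductor picture of confinement, a massive Abelian gauge field squeezes the flux between two charges into a string (see, e.g., [1]). In Ref. [2], Sawayanagi obtained such a field from ghost and gluon condensation in SU(2) gauge theory. For magnetic charges $\pm Q_m$ he found

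$$V_m(r)=-\frac{Q_m^2}{4\pi}\frac{e^{-mr}}{r}+\frac{Q_m^2m^2}{8\pi}\ln\Big(1+\frac{m_\chi^2}{m^2}\Big)r+O(e^{-mr}),\tag{1.1}$$

as in the London limit of the dual Ginzburg–Landau model [3]. In this calculation the mass is constant even on the string, so a cutoff $m_\chi$ is needed. The string is also placed on the straight line by hand. Later versions [4] keep both features.

If a scalar field produces the mass, the cutoff is unnecessary and the position of the string becomes dynamical [5]. Fröhlich, Leupp and Studer [6] proved that ground states exist and bounded their energy. Rivière [7] showed that the strings become straight as the scalar mass tends to infinity. At critical coupling, where the two masses are equal, the energy of a thin string tends to its length times the Bogomol'nyi tension [8, 9]. In two dimensions, the unit vortex of lowest energy is known to be axially symmetric [10, 11]. A string that ends on charges does not obey the Bogomol'nyi equations. Its axial symmetry has been used as an ansatz, and the potential has been calculated numerically [12].

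In this paper we treat unit charges at critical coupling, and minimize the classical energy over all fields. For large $r$ we prove that the minimizer is unique and axially symmetric, with a straight string. We then prove

$$V_m(r)=\frac{Q_m^2m^2}{4\pi}\,r+\mathrm{const}-\frac{Q_m^2m}{2\pi^2}\,\omega K^2e^{-\omega mr}\,[1+o(1)],\qquad 0<\omega<1,\quad K>0.\tag{1.2}$$

The tension in Eq. (1.2) is the known one. To our knowledge, the uniqueness, the exact straightness and the last term are new.

The energy is defined in Sect. 2, and an axially symmetric solution is constructed in Sect. 3. In Sect. 4, we derive an inequality for a semi-infinite string that takes the place of the Bogomol'nyi equations. It is used in Sect. 5 to show that the solution is the ground state. The potential is obtained in Sect. 6, and Sect. 7 contains a summary. Appendix A gives local estimates, Appendix B treats the shape mode, and Appendix C derives the equations used in Sect. 4.

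## 2 Static energy

We consider the Lagrangian

$$\mathcal L=-\frac14(\partial\wedge\tilde C+h_3)^2+\frac12|(\partial_\mu-ie\tilde C_\mu)\chi|^2-\frac{e^2}{8}\Big(|\chi|^2-\frac{m^2}{e^2}\Big)^2,\qquad eQ_m=2\pi,\tag{2.1}$$

where $h_3$ is the Dirac string term of the magnetic current. Freezing $\chi=m/e$ gives the classical Lagrangian of Ref. [2]. We measure lengths in $1/m$, fields in $m/e$, and energies in $Q_m^2m/4\pi^2$. The rescaled static fields are written as $A$ and $\phi$.

Let $(\rho,\theta,z)$ be cylindrical coordinates, $s=|x|$, and $\vartheta$ the polar angle. The charges sit at the ends of the segment $I=[0,r]$ of the $z$-axis. We separate their Coulomb potential as

$$A=-\frac{g_C}{\rho}e_\theta+\alpha,\qquad g_C=\frac12\Big(\frac zs-\frac{z-r}{\sqrt{\rho^2+(z-r)^2}}\Big).\tag{2.2}$$

Without the Coulomb self-energies, the energy is

$$E[\phi,\alpha]=-\frac\pi r+\frac12\int d^3x\Big[|\nabla\times\alpha|^2+|(\nabla-iA)\phi|^2+\frac14(1-|\phi|^2)^2\Big].\tag{2.3}$$

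The potential $V(r)$ is the infimum of $E$ over all $\phi\in H^1_{\rm loc}(\mathbb R^3\setminus I)$ and all $\alpha\in L^6$ with $\nabla\alpha\in L^2$ and $\nabla\cdot\alpha=0$. We note that putting the Dirac string on $I$ is only a gauge choice. The physical string is the zero set of $|\phi|$, and its shape is arbitrary.

For axially symmetric fields $\phi=f(\rho,z)$, $A=-he_\theta$ with $h=g(\rho,z)/\rho$, the equations of motion are

$$\Delta f=(h^2-W)f,\qquad \Delta^*g=f^2g,\qquad W=\tfrac12(1-f^2),\tag{2.4}$$

where $\Delta^*=\partial_\rho^2-\rho^{-1}\partial_\rho+\partial_z^2$. On the axis, $g=1$ inside $I$ and $g=0$ outside $I$.

The infinite string $(f,g)=(F,G)$ satisfies

$$F'=HF,\qquad -G'/\rho=\tfrac12(1-F^2),\qquad H=G/\rho,\qquad G(0)=1.\tag{2.5}$$

We use the following results of Taubes [10]. Up to gauge, this is the only smooth finite-energy solution of the planar second-order equations with unit winding and a zero at the origin. Its energy per length is $\pi$. The function $F$ increases from 0 to 1, and $1-F$ and $G$ decay exponentially.

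The deviation from Eq. (2.5) is measured by

$$U=\rho\,\partial_\rho u-g,\qquad v=-\rho^{-1}\partial_\rho g-W,\qquad u=\ln f.\tag{2.6}$$

Below, $C$ and $\epsilon$ are positive constants that do not depend on $r$. Their values may change from line to line.

## 3 Axially symmetric solution

### 3.1 Construction

We let $I$ be any closed interval of length at least 2. If it is unbounded, $g_C$ means the corresponding limit of Eq. (2.2). Starting from $f_0=1$, $g_0=0$, we take the bounded solutions of

$$(1-\Delta^*)g_{j+1}=(1-f_j^2)g_j,\qquad (1+h_{j+1}^2-\Delta)f_{j+1}=\tfrac32f_j-\tfrac12f_j^3,\tag{3.1}$$

with the above boundary values for $g_{j+1}$. The first iterate $g_1$ is the field with a constant mass that underlies Eq. (1.1). Since $\frac32f-\frac12f^3$ increases on $[0,1]$, the maximum principle shows that $f_j$ decreases and $g_j$ increases (see Appendix A). The limit $(f,g)$ solves Eq. (2.4).

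Call a pair $(\hat f,\hat g)$ with values in $[0,1]$ a subsolution if $\hat g=1$ inside $I$ and

$$\Delta\hat f\ge(\hat h^2-\hat W)\hat f,\qquad \Delta^*\hat g\le\hat f^2\hat g.$$

Induction on $j$ gives $f\ge\hat f$ and $g\le\hat g$. Using the subsolutions $(F,G)$ and $(0,g_C)$, we obtain

$$F\le f\le1,\qquad 0\le g\le\min(G,g_C).\tag{3.2}$$

The solution for a larger interval is also a subsolution. Hence $f$ decreases and $g$ increases as $I$ grows. If intervals increase to $I$, their solutions converge to the solution for $I$. Indeed, monotonicity gives one inequality, and the limit is a subsolution, which gives the other. For $I=\mathbb R$ the solution is independent of $z$ and has finite energy per length, so it equals $(F,G)$.

From now on $I=[0,r]$ with $2\le r\le\infty$. For finite $r$, the construction is symmetric under $z\to r-z$. For $t>1$, the pair $(f,g)(x/t)$ is a subsolution. For $r=\infty$, so is $(f,g)(x+te_z)$ with $t>0$. Therefore

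$$x\cdot\nabla f\ge0,\quad x\cdot\nabla g\le0,\qquad\text{and for } r=\infty,\quad \partial_zf\le0,\quad\partial_zg\ge0.\tag{3.3}$$

### 3.2 Local behavior

The following properties are shown in Appendix A. They hold uniformly in $r$.

(i) Near the interior of $I$, $f/\rho$ is positive, and $f/\rho$ and $(1-g)/\rho^2$ are smooth functions of $(\rho^2,z)$. Away from $I$, $f$ is positive, and $f$ and $g/\rho^2$ are smooth functions of $(\rho^2,z)$.

(ii) As $t\to0$,

$$\frac{f(tx)}{f(-te_z)}\to s^\gamma\sin\frac\vartheta2,\qquad g(tx)\to\cos^2\frac\vartheta2,\qquad \gamma=\frac{\sqrt3-1}{2}.\tag{3.4}$$

The functions listed in (i) converge with all derivatives, locally uniformly in $x\neq0$.

(iii) At distance $D\ge1$ from $I$, the functions $1-f$, $g/\rho^2$ and their derivatives are $O(e^{-\epsilon D})$.

In particular, for finite $r$, the field $(f,\alpha_*)$ with $\alpha_*=(g_C-g)e_\theta/\rho$ is admissible and has finite energy $E_*$.

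### 3.3 Approach to the infinite string

Set $X=(p,q)=(f-F,\,H-h)$. By Eq. (3.2), both components are nonnegative. Equation (2.4) becomes

$$\partial_z^2X=LX+\mathcal R,\qquad 
L=-\Delta_\perp+\begin{pmatrix}H^2+\frac32F^2-\frac12&-2HF\\-2HF&\rho^{-2}+F^2\end{pmatrix},\tag{3.5}$$

$$\mathcal R=\big(fq^2-2Hpq+\tfrac32Fp^2+\tfrac12p^3,\ \ 2Fpq-hp^2\big).$$

Norms and inner products are taken in $L^2(\mathbb R^2)$ at fixed $z$. Appendix B shows that the lowest eigenvalue $\omega^2$ of $L$ satisfies $0<\omega<1$.

Let $\eta(z)=\sup_\rho|X|/\min(1,\rho)$. Then $|\mathcal R|\le C\eta|X|$. With $d=\min(z,r-z)$, our solution lies between $(F,G)$ and the solution for $[z-d,z+d]$. By Sect. 3.1, (i) and the decay of $1-F$ and $H$, we have $\eta\to0$ as $d\to\infty$, uniformly in $r$. The norm $\|X\|$ is bounded for $d\ge1$.

Fix $\omega'\in(\omega/2,\omega)$. For large $d$, Eq. (3.5) gives

$$\|X\|''\ge(\omega^2-C\eta)\|X\|\ge\omega'^2\|X\|,$$

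so $\|X\|\le Ce^{-\omega'z}$ for $1\le z\le r/2$.

Near the axis, $X/\rho$ obeys a linear elliptic system on $\mathbb R^5$ with smooth bounded coefficients (Appendix A). Interior estimates therefore give the same bound for $X/\rho$ and its derivatives at $\rho\le1$, and for $X$ and its derivatives at $\rho\ge1$. Thus

$$\|X\|+\eta\le Ce^{-\omega'z}\qquad(1\le z\le r/2).\tag{3.6}$$

The quantities $U$, $v$, $\partial_zu$ and $\partial_zg$ vanish for the infinite string. Combining these bounds with (iii), we obtain

$$\frac{|U|}{\rho^2}+|v|+|\partial_zu|+\frac{|\partial_zg|}{\rho^2}\le Ce^{-\epsilon s}\qquad(s\ge1,\ z\le r/2).\tag{3.7}$$

## 4 Semi-infinite string

We introduce parabolic coordinates by $\mu^2=s-z$ and $\nu^2=s+z$. Then $\rho=\mu\nu$, and

$$\mu\partial_\mu=\rho\partial_\rho-\mu^2\partial_z,\qquad\nu\partial_\nu=\rho\partial_\rho+\nu^2\partial_z.$$

We define

$$P=\mu\partial_\mu u,\quad N=\nu\partial_\nu u,\quad b_1=-\frac{\mu\partial_\mu g}{\rho^2},\quad b_2=-\frac{\nu\partial_\nu g}{\rho^2},$$

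$$\tau=\frac{P-g}{\mu^2}=\frac{\nu^2U}{\rho^2}-\partial_zu,\qquad w=W-b_2=\frac{\nu^2\partial_zg}{\rho^2}-v.\tag{4.1}$$

Both $\tau$ and $w$ vanish for the infinite string. By (i), they are smooth functions of $(\mu^2,\nu^2)$ away from the charges. Equations (3.4) and (3.7) give, uniformly in $r$,

$$s\tau\to\gamma,\quad s^2w\to\tfrac12\quad(s\to0),\qquad |\tau|+|w|\le Ce^{-\epsilon s}\quad(s\ge1,\ z\le r/2).\tag{4.2}$$

Now we define the operators

$$\mathcal M=\partial_\mu^2+\frac3\mu\partial_\mu+\partial_\nu^2+\frac1\nu\partial_\nu,\qquad \mathcal B=\mathcal M-2sf^2,\qquad \mathcal A=\mathcal B+\frac{2P}\mu\partial_\mu+\frac{2N}\nu\partial_\nu-4sb_1.$$

As shown in Appendix C, Eq. (2.4) implies

$$\mathcal A\tau=-2w-2(Pb_1-Nb_2)-2\tau^2,\tag{4.3}$$

$$\mathcal Bw=-f^2\Big[2\tau+\mu^2\tau^2+\frac{2g(P-N)}{\mu^2}+\frac{(N-g)^2}{\nu^2}\Big].\tag{4.4}$$

Let us take $r=\infty$. We have $P+N=2x\cdot\nabla u$ and $P-N=-2s\,\partial_zu$, so Eq. (3.3) gives $P\ge|N|$. In the same way, $b_1\ge|b_2|$. Hence

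$$\mathcal A\tau\le-2w,\qquad\mathcal Bw\le-2f^2\tau.$$

Since $\mathcal Ms^{-1}=-2s^{-2}$ and $\mathcal Ms^{-2}=0$, we also have

$$\mathcal As^{-1}=-\frac{2(1+P+N)}{s^2}-2f^2-4b_1\le-2s^{-2},\qquad \mathcal Bs^{-2}=-2f^2s^{-1}.$$

Let $\delta\ge0$ be the smallest number for which $\tau_\delta=\tau+\delta/s$ and $w_\delta=w+\delta/s^2$ are both nonnegative. It exists by Eq. (4.2). Then

$$\mathcal A\tau_\delta\le-2w_\delta\le0,\qquad\mathcal Bw_\delta\le-2f^2\tau_\delta\le0.\tag{4.5}$$

The strong maximum principle applies also on the axis. Indeed, $\mathcal M$ is the Laplacian of $\mathbb R^4\times\mathbb R^2$ with radii $\mu,\nu$ (compare Ref. [13]). Since $P-1=O(\mu^2)$ and $N=O(\nu^2)$, $\mathcal A$ is the Laplacian of $\mathbb R^6\times\mathbb R^2$ plus lower-order terms that are regular for $s>0$.

The functions $\tau_\delta$ and $w_\delta$ are positive near the origin, so they are positive everywhere. But if $\delta>0$, Eq. (4.2) and the minimality of $\delta$ force one of them to vanish at some point. Therefore $\delta=0$, and we obtain

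$$\tau>0\qquad(r=\infty,\ s>0).\tag{4.6}$$

For finite $r$, Eq. (4.2) gives $\tau>0$ in a fixed small ball around the origin. On any spherical shell, $\tau$ converges uniformly to its value for $r=\infty$. Thus, for every $R'$,

$$\tau>0\quad\text{in }0<s\le R',\qquad\text{if } r\text{ is large enough}.\tag{4.7}$$

## 5 Straight string as the ground state

### 5.1 A vector field in the half-plane

We look for a vector field $Z$ in the half-plane $\rho>0$ such that

$$|Z|\le f^2,\qquad \operatorname{div}Z\ge2f^2h+\Sigma,\qquad\Sigma>0\ \text{ almost everywhere},\tag{5.1}$$

where $\operatorname{div}Z=\partial_\rho Z_\rho+\partial_zZ_z$. It plays the role of a calibration (see, e.g., [14]).

The unit normal to the paraboloids $\mu=\mathrm{const}$ is $n=\cos\frac\vartheta2\,e_\rho-\sin\frac\vartheta2\,e_z$. Using $\operatorname{div}(f^2n)=(2s)^{-1}\partial_\mu(\sqrt{2s}\,f^2)$ and $P=g+\mu^2\tau$, we find

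$$\Sigma_1\equiv\operatorname{div}(f^2n)-2f^2h=2f^2\sin\frac\vartheta2\Big[\tau+\frac1{4s}-\frac{g}{2s\cos\frac\vartheta2\,(1+\cos\frac\vartheta2)}\Big].$$

Since $g\le g_C\le\cos^2\frac\vartheta2$, this gives

$$\Sigma_1\ge2f^2\sin\frac\vartheta2\Big[\tau+\frac{\tan^2(\vartheta/4)}{4s}\Big].\tag{5.2}$$

We also have $\Sigma_2\equiv\operatorname{div}(f^2e_\rho)-2f^2h=2f^2U/\rho$.

For $z<r/2$, we set

$$Z=f^2[(1-\beta)n+\beta e_\rho],\qquad \beta(z)=\begin{cases}0&(z\le R),\\1-R/z&(z\ge R).\end{cases}$$

Then $|Z|\le f^2$, and

$$\Sigma\equiv\operatorname{div}Z-2f^2h=(1-\beta)\Sigma_1+\beta\Sigma_2+f^2\beta'\sin\frac\vartheta2.$$

We check $\Sigma>0$ in three regions.

(a) For $R<z<r/2$, Eqs. (3.7), (4.2) and (5.2), together with $\rho\le2s\sin\frac\vartheta2$, give

$$\Sigma\ge f^2\sin\frac\vartheta2\Big[\frac R{z^2}-C(1+s)e^{-\epsilon s}\Big].$$

As $s\ge z$, this is positive if $R$ is large. We fix such an $R$, independent of $r$.

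(b) For $z<R$ and $s\ge R'\ge2R$, we have $\vartheta\ge\pi/3$. By Eq. (4.2), the bracket in Eq. (5.2) is positive if $R'$ is large. We fix such an $R'$.

(c) For $z<R$ and $s\le R'$, Eqs. (4.7) and (5.2) give $\Sigma>0$ when $r\ge r_0$, for some $r_0>2R'$.

For $z>r/2$, we define $Z$ by mirror reflection. The component $Z_z$ jumps from a negative to a positive value at $z=r/2$. This adds a positive measure to $\operatorname{div}Z$. Thus Eq. (5.1) holds for $r\ge r_0$.

### 5.2 Comparison of energies

Let $(\phi,\alpha)$ be any admissible field with finite energy. Replacing $\phi$ by $\phi/\max(1,|\phi|)$ lowers the energy strictly unless $|\phi|\le1$, so we assume $|\phi|\le1$. For the moment, we also assume $\phi=0$ near $I$.

Following Ref. [15], we write $\phi=f\Phi$. We set $\alpha=\alpha_*+a$, $\nabla_a=\nabla-ia$ and $\varpi=|\Phi|^2-1$. Then $\Phi$ is bounded, and $\nabla_a\Phi$ and $\varpi$ are square integrable. A direct calculation gives

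$$|(\nabla-iA)\phi|^2=|\nabla f|^2+h^2f^2+\nabla f\cdot\nabla(f\varpi)+h^2f^2\varpi+f^2|\nabla_a\Phi|^2+2f^2h\,e_\theta\cdot\operatorname{Im}(\bar\Phi\nabla_a\Phi),$$

$$\tfrac14(1-|\phi|^2)^2=W^2-Wf^2\varpi+\tfrac14f^4\varpi^2.$$

After integration, the terms linear in $\varpi$ cancel by the first equation in Eq. (2.4). The second equation means $\nabla\times\nabla\times\alpha_*=f^2he_\theta$. By (i)–(iii), no boundary terms appear. We obtain

$$2(E-E_*)=\int d^3x\,\big(S+2f^2hY_\theta\big),\tag{5.3}$$

$$S=f^2|\nabla_a\Phi|^2+|\nabla\times a|^2+\tfrac14f^4\varpi^2,\qquad Y=\operatorname{Im}(\bar\Phi\nabla_a\Phi)+a.$$

The curl of $Y$ is

$$\nabla\times Y=\operatorname{Im}(\overline{\nabla_a\Phi}\times\nabla_a\Phi)-\varpi\,\nabla\times a.$$

It is integrable, and, as in the Bogomol'nyi bound,

$$f^2|\nabla\times Y|\le f^2|\nabla_a\Phi|^2+f^2|\varpi||\nabla\times a|\le S.\tag{5.4}$$

Next we integrate over the angle, and define

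$$\zeta=\rho\int_0^{2\pi}Y_\theta\,d\theta,\qquad\bar S=\rho\int_0^{2\pi}S\,d\theta.$$

The derivatives $\partial_\rho\zeta$ and $-\partial_z\zeta$ are the same angular integrals of $(\nabla\times Y)_z$ and $(\nabla\times Y)_\rho$. Hence $f^2|\nabla\zeta|\le\bar S$, and $\nabla\zeta$ is integrable in the half-plane. Since $Y\in L^2_{\rm loc}$, $\zeta$ has zero trace on the axis.

We multiply Eq. (5.1) by $|\zeta|$ and integrate by parts. The errors from cutoffs near the axis and at infinity are bounded, by Poincaré's inequality, by $C\int|\nabla\zeta|$ over a thin strip and over a large half-annulus. They tend to zero, so

$$\int(2f^2h+\Sigma)|\zeta|\,d\rho\,dz\le\int f^2|\nabla\zeta|\,d\rho\,dz.$$

Equation (5.3) then gives

$$2(E-E_*)\ge\int\Big[\big(\bar S-f^2|\nabla\zeta|\big)+\Sigma|\zeta|\Big]d\rho\,dz,\tag{5.5}$$

where both terms of the integrand are nonnegative.

Now we remove the assumption that $\phi=0$ near $I$. A segment has zero capacity. So there are cutoffs $0\le\chi_j\le1$ that vanish near $I$, equal 1 outside shrinking neighborhoods of $I$, and satisfy $\int|\nabla\chi_j|^2\to0$. Then $E[\chi_j\phi,\alpha]\to E[\phi,\alpha]$. On a compact subset of $\rho>0$, the integrand of Eq. (5.5) is unchanged for large $j$. Hence Eq. (5.5) holds for $(\phi,\alpha)$ itself.

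Therefore $E\ge E_*$. If $E=E_*$, Eq. (5.5) gives $\zeta=0$, and then $S=0$. This means $a=0$ and $\Phi=\mathrm{const}$ with $|\Phi|=1$. We have proved the following result.

**For $r\ge r_0$, the field $(f,\alpha_*)$ is the only ground state, up to a constant phase. It is axially symmetric, and its string is exactly the segment between the charges.**

## 6 Magnetic charge confinement

### 6.1 The force

For an axially symmetric field, the energy density is

$$\mathcal E=\tfrac12\big(|\nabla g|^2/\rho^2+|\nabla f|^2+h^2f^2+W^2\big).$$

Equation (2.3) is the limit, as $\delta\to0$, of the integral of $\mathcal E$ outside two balls of radius $\delta$ around the charges, minus $\pi/\delta$. Here the cross term between $\nabla\times\alpha$ and the Coulomb field vanishes, because the latter is a gradient. The subtraction is independent of $r$, so we may cut and paste fields along $z$.

Let $T(r)$ be the integral of $\mathcal E$ over the plane $z=r/2$, where $\partial_zf=\partial_zg=0$. We can insert there a $z$-independent slab of thickness $\delta$. We can also remove the slab $|z-r/2|<\delta/2$ and join the mirror-symmetric remaining parts. For $r>r_0$, these trial fields give

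$$V(r+\delta)\le V(r)+\delta\,T(r),\qquad V(r-\delta)\le V(r)-\delta\,T(r)+O(\delta^2),$$

with uniform error. Hence $V$ is Lipschitz, and $V'=T$ almost everywhere. Expanding the planar energy about its minimum $(F,G)$, we obtain

$$V'(r)=\pi+\tfrac12\langle X,LX\rangle+O(\eta\|X\|^2)\qquad\text{at }z=r/2.\tag{6.1}$$

### 6.2 The potential

Let $\Xi$ be the normalized positive eigenfunction of $L$ with eigenvalue $\omega^2$. On its orthogonal complement, $L\ge\omega_1^2>\omega^2$ (Appendix B). We write $X=k(z)\Xi+X^\perp$, and choose $\omega<\omega_2<\min(\omega_1,2\omega')$.

By Eq. (3.6), $\|\mathcal R\|\le Ce^{-2\omega'z}$ for $1\le z\le r/2$. Then Eq. (3.5) gives

$$\|X^\perp\|''\ge\omega_1^2\|X^\perp\|-Ce^{-2\omega'z}.$$

Using the mirror symmetry, comparison with $C(e^{-\omega_2z}+e^{-\omega_2(r-z)})$ yields $\|X^\perp\|\le Ce^{-\omega_2z}$. Interior estimates for the equation of $X^\perp$ then give

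$$\langle X^\perp,LX^\perp\rangle\le Ce^{-\omega_2r}\qquad\text{at }z=r/2.\tag{6.2}$$

The coefficient $k$ satisfies

$$k''=\omega^2k+\langle\Xi,\mathcal R\rangle.\tag{6.3}$$

First we take $r=\infty$. The function $q\ge0$ satisfies $(\Delta-\rho^{-2}-F^2)q\le0$, and it is positive near the negative $z$-axis. By the strong maximum principle, $q>0$ for $\rho>0$. Hence $k>0$.

The two components of $\Xi$ are comparable (Appendix B), and $p,q\ge0$. Therefore

$$|\langle\Xi,\mathcal R\rangle|\le C\eta\,k\le Ce^{-\omega'z}k.$$

So $k$ is a positive bounded solution of $k''=[\omega^2+O(e^{-\omega'z})]k$. Such an equation has a basis of solutions asymptotic to $e^{\pm\omega z}$. Consequently

$$e^{\omega z}k\to K,\qquad e^{\omega z}k'\to-\omega K,\qquad K>0.\tag{6.4}$$

Next we take $r$ finite. Since $k'(r/2)=0$, integration of Eq. (6.3) gives

$$\omega e^{\omega r/2}k(r/2)=e^{\omega}\,[\omega k(1)-k'(1)]-\int_1^{r/2}e^{\omega z}\langle\Xi,\mathcal R\rangle\,dz.$$

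The integrand is bounded by $Ce^{(\omega-2\omega')z}$. By dominated convergence, the right-hand side tends to its value for $r=\infty$. That value is $\lim_{z\to\infty}e^{\omega z}(\omega k-k')=2\omega K$. Thus $k(r/2)=2Ke^{-\omega r/2}[1+o(1)]$.

Substituting this and Eq. (6.2) into Eq. (6.1), we find

$$V'(r)=\pi+2\omega^2K^2e^{-\omega r}[1+o(1)].$$

Integration gives, with a finite constant $c_0$,

$$V(r)=\pi r+c_0-2\omega K^2e^{-\omega r}[1+o(1)].\tag{6.5}$$

Since $V_m(r)=(Q_m^2m/4\pi^2)V(mr)$, **this is Eq. (1.2)**.

We note the meaning of the last term. Each charge excites the shape mode with amplitude $K$, and this mode propagates along the string. Its mass $\omega m$ is smaller than the mass $m$ of the fields in the vacuum. So its exchange outlasts the Yukawa term.

## 7 Summary and comment

We studied a monopole–antimonopole pair in the theory (2.1), where the mass of the gauge field responds to the string. For the semi-infinite string, the Bogomol'nyi equation $U=0$ is replaced by the inequality $\tau>0$. This inequality gives the vector field $Z$, and $Z$ shows that every other field has a higher energy. Thus the straight string, an input in Eq. (1.1), is the unique ground state for large separation.

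The potential is given by Eq. (1.2), which contains no cutoff. The correction to the linear term is not $O(e^{-mr})$. It is an attractive term of order $e^{-\omega mr}$, and its coefficient is fixed by the semi-infinite string through Eq. (6.4). If the roles of electric and magnetic charges are interchanged, the same results hold for a quark–antiquark pair in the critical SU(2) dual Ginzburg–Landau model.

We comment on the limits of these results. They are classical, and concern unit charges at critical coupling. That coupling is used in Eqs. (4.3)–(4.4) and (5.4), and we have no proof for other couplings. The numbers $r_0$, $c_0$ and $K$ are shown to exist but are not evaluated. Finally, Eq. (2.1) is adopted as a completion of the massive Lagrangian of Ref. [2]. We have not derived its scalar field from the ghost condensation.

## Appendix A: Local estimates

We use standard elliptic estimates [16]. In Eq. (3.1), the maximum principle for bounded functions needs no condition at infinity, at the ends of $I$, or, in the $f$ equation, on the axis. To see this, one adds a small multiple of a supersolution that diverges there. For the $g$ equation we use $\rho^2+\cosh(z/2)$ and $s^{-1/3}(1+\sin\vartheta)$, the latter centered at each end. For the $f$ equation we use $[K_0(\rho/2)+I_0(\rho/2)]\cosh(z/2)$, with modified Bessel functions.

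Since $\Delta^*g_C=0$, we have $0\le(1-\Delta^*)(g_C-g_j)\le1$. Comparison with $\rho^2(1-\frac12\ln\rho)$ gives

$$0\le\kappa\equiv(g_C-g)/\rho^2\le1-\tfrac12\ln\rho\qquad(\rho\le1).\tag{A.1}$$

In particular, the limit $g$ has the required boundary values.

Let $\Delta_5=\partial_\rho^2+3\rho^{-1}\partial_\rho+\partial_z^2$ be the Laplacian of $\mathbb R^4\times\mathbb R$. Equation (2.4) gives

$$\Delta_5\kappa=-g\Big(\frac f\rho\Big)^2,\qquad \Delta_5\frac f\rho=\Big(\frac{g^2-1}{\rho^2}-W\Big)\frac f\rho,\qquad\Delta_5\frac g{\rho^2}=f^2\frac g{\rho^2}.\tag{A.2}$$

The axis is removable, because the three unknowns are $o(\rho^{-2})$.

Near the interior of $I$, the potential in the second equation is $O(\ln\rho)$ by Eq. (A.1). It therefore belongs to every $L^p$ with $p<\infty$, and repeated elliptic estimates give smoothness. Near the rest of the axis, we use the third equation and the equation for $f$ in $\mathbb R^3$. Positivity follows from $f\ge F$ and Harnack's inequality. This proves (i).

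By subtraction, $X/\rho$ obeys

$$\Delta_5\frac p\rho=\Big[\frac{g^2-1}{\rho^2}+\frac{f^2+fF+F^2-1}2\Big]\frac p\rho-(h+H)F\,\frac q\rho,\qquad \Delta_5\frac q\rho=F^2\frac q\rho-(f+F)h\,\frac p\rho.$$

This is the system used in Sect. 3.3.

Next we rescale $x\to tx$. By Eq. (A.1), $t^2\kappa(tx)=O(t^2\ln t)$ in $L^p_{\rm loc}$, and $g_C(tx)\to\cos^2\frac\vartheta2$ uniformly in $r$. Harnack's inequality and the above estimates make $f(tx)/f(-te_z)$ precompact in the sense of (ii). They also give $|\kappa|+s|\nabla\kappa|=O(\ln s)$ and $|\nabla f|+hf=O(1/s)$ near the origin.

Any limit $\bar f\ge0$ solves $\Delta\bar f=\rho^{-2}\cos^4\frac\vartheta2\,\bar f$. It is bounded near the origin by Eq. (3.3). The angular eigenfunctions are the monopole harmonics [17]

$$y_j=\sin\tfrac\vartheta2\times(\text{a polynomial of degree } j\text{ in }\cos\vartheta).$$

The lowest eigenvalue is $\frac12=\gamma(\gamma+1)$. Boundedness implies that the component of $\bar f$ along $y_j$ is $c_js^{\gamma_j}$, with $\gamma=\gamma_0<\gamma_1<\cdots$. Since $\bar f\ge0$ and $|y_j|\le C_jy_0$, we have $|c_j|s^{\gamma_j}\le C_jc_0s^\gamma$. Letting $s\to\infty$ gives $c_j=0$ for $j\ge1$. This proves (ii).

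Finally, consider $D\ge1$. There $g/\rho^2\le g_C/\rho^2\le C$. From $f\ge F$ and Harnack's inequality, $f\ge c>0$. Hence

$$\Delta_5(g/\rho^2)\ge c^2g/\rho^2,\qquad\Delta(1-f)\ge\tfrac c2(1-f)-h^2.$$

Comparison on balls of radius proportional to $D$ gives exponential decay, first of $g/\rho^2$ and then of $1-f$. Interior estimates give the same for the derivatives. This proves (iii).

## Appendix B: The shape mode

In two dimensions, the negative and exponentially decaying potential $F^2-1$ always has a bound state. So the ground state $\psi(\rho)>0$ of

$$(-\Delta_\perp+F^2)\psi=\omega^2\psi\tag{B.1}$$

has $0<\omega<1$. This is the shape mode [18]. Its known value is $\omega^2\simeq0.77747$ [18, 19], which our proof does not use.

Since $(\rho\psi')'=\rho(F^2-\omega^2)\psi$ and $F$ increases, $\rho\psi'$ first decreases from 0 and then increases to 0. Hence $\psi'<0$. Using Eq. (2.5), we find

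$$L\Xi=\omega^2\Xi,\qquad\Xi\propto(F\psi,\,-\psi').\tag{B.2}$$

Both components are positive and vanish linearly at $\rho=0$. Their ratio $-\psi'/(F\psi)$ tends to $\sqrt{1-\omega^2}$ at infinity. So the components are comparable for all $\rho$.

The off-diagonal entry of $L$ is negative. By the Perron–Frobenius argument, the positive eigenfunction $\Xi$ is the nondegenerate ground state. The essential spectrum of $L$ is $[1,\infty)$. Hence there is a gap above $\omega^2$.

## Appendix C: Derivation of Eqs. (4.3) and (4.4)

In parabolic coordinates, $2s\Delta=\partial_\mu^2+\mu^{-1}\partial_\mu+\partial_\nu^2+\nu^{-1}\partial_\nu$ and $2s/\rho^2=\mu^{-2}+\nu^{-2}$. Equation (2.4) becomes

$$\frac{\mu\partial_\mu P+P^2-g^2}{\mu^2}+\frac{\nu\partial_\nu N+N^2-g^2}{\nu^2}=-2sW,\tag{C.1}$$

$$\big(\partial_\mu^2-\mu^{-1}\partial_\mu+\partial_\nu^2-\nu^{-1}\partial_\nu\big)g=2sf^2g.\tag{C.2}$$

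We define

$$\mathcal A_0=\partial_\mu^2+\frac{2P-1}\mu\partial_\mu+\partial_\nu^2+\frac{2N+1}\nu\partial_\nu-2sf^2.$$

We apply $\mu\partial_\mu$ to Eq. (C.1), using $\mu\partial_\mu N=\nu\partial_\nu P$ and $\mu\partial_\mu W=-f^2P$. This result and Eq. (C.2) read

$$\mathcal A_0P=2(P+g)\tau-4sgb_1-2\mu^2W,\qquad \mathcal A_0g=-2\nu^2Pb_1-2\mu^2(1+N)b_2.$$

Their difference is

$$\mathcal A_0(\mu^2\tau)=2(P+g)\tau+4s\mu^2b_1\tau-2\mu^2(w+Pb_1-Nb_2).$$

The left-hand side equals $\mu^2(\mathcal A+4sb_1)\tau+4P\tau$. Since $P-g=\mu^2\tau$, Eq. (4.3) follows.

Next we apply $-\nu^{-1}\partial_\nu$ to Eq. (C.2), using $-\nu^{-1}\partial_\nu g=\mu^2b_2$. We obtain

$$\mathcal Bb_2=-f^2\Big[\frac{2g+2gN}{\mu^2}+\frac{2gN}{\nu^2}\Big].$$

The equation for $f$ gives $\Delta W=f^2W-|\nabla f|^2-h^2f^2$, and hence

$$\mathcal BW=-f^2\Big[\frac{P^2+g^2+2P}{\mu^2}+\frac{N^2+g^2}{\nu^2}\Big].$$

The difference of these two equations is Eq. (4.4).
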